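# Differentiable exact penalties without constraint qualifications, and superlinear convergence for degenerate nonlinear semidefinite programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nondifferentiable exact penalty functions need only calmness. The classical differentiable ones need linearly independent constraint gradients or, in conic programming, nondegeneracy. We close this gap. For an arbitrary closed convex cone we give a continuously differentiable function, computed from the values and first derivatives of the data at one point, that has the same stationary points and minimizers as the nondifferentiable penalty. No constraint qualification is used. We deduce a globally convergent method for nonlinear semidefinite programming that is superlinear under the no-gap second-order sufficient condition alone. We also prove that penalty formulas of the classical type cannot achieve this exactness.

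## 1. Introduction

Let $K$ be a closed convex cone in a Euclidean space $\mathbb E$, with dual cone $K^*$. Let $f:\mathbb R^n\to\mathbb R$ and $G:\mathbb R^n\to\mathbb E$ be $C^2$. We consider

$$\text{minimize } f(x)\quad\text{subject to}\quad G(x)\in K. \tag{CP}$$

Nonlinear semidefinite programming (NSDP) is the case $K=\mathbb S^m_+$. Put

$$L(x,\Lambda)=f(x)-\langle\Lambda,G(x)\rangle,\qquad \rho(x)=\operatorname{dist}(G(x),K),\qquad F=F_c=f+c\rho .$$

A *KKT pair* satisfies $G(x)\in K$, $\Lambda\in K^*$, $\langle\Lambda,G(x)\rangle=0$ and $\nabla_xL(x,\Lambda)=0$.

### Previous results

**Exact penalties.** The nonsmooth penalty $F_c$ is exact at a local solution precisely when the problem is calm there [5]. The differentiable exact functions of Fletcher [13], Di Pillo, Grippo and Lucidi [7] rely on linear independence of the active constraint gradients.

For NSDP, Han's penalty [15] and the exact augmented Lagrangian of Fukuda and Lourenço [14] assume nondegeneracy at every feasible point. Dolgopolik [9] needs it only at global solutions, together with second-order conditions. The recent constructions [22] and [17] remove only part of the constraints, under a constant rank condition and nondegeneracy respectively.

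Two other smoothing devices are known. The Moreau envelope of $F_c$ is smooth (see [10]), but evaluating it requires solving another penalized problem with the nonlinear data. The forward–backward envelope [21] is smooth and uses only first derivatives at one point, but it does not handle a nonlinear map $G$.

**Superlinear convergence.** In nonlinear programming, stabilized SQP needs only second-order sufficiency at one multiplier [12]. Anitescu [1] needs quadratic growth and the Mangasarian–Fromovitz condition, and uses nonconvex subproblems. Hang and Sarabi [16] extend [12] to piecewise linear-quadratic problems. They note that the existing semidefinite versions all require a unique multiplier.

For NSDP, Feng, Ding and Li [11] obtain fast local convergence under weak forms of the second-order and strict Robinson conditions. Bao, Ding, Feng and Li [2] obtain global and superlinear convergence under second-order sufficiency and the strict Robinson condition.

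### New results

Fukuda and Lourenço end [14] with three goals: weaker assumptions, other cones, and a globally and superlinearly convergent method without third derivatives. We address all three with one function. For $a,c>0$ let

$$
P(x)=\min_{d\in\mathbb R^n}M(x,d),
$$
$$
M(x,d)=f(x)+\langle\nabla f(x),d\rangle+\frac a2\|d\|^2+\sqrt{c^2\operatorname{dist}^2\big(G(x)+G'(x)d,\,K\big)+\frac{a^2}{4}\|d\|^4}. \tag{1}
$$

The subproblem is unconstrained and strongly convex. We denote its solution by $d(x)$.

Without the term $\|d\|^4$, this is the familiar value of a linearized subproblem [10, 13], which can have kinks where its multiplier is not unique. The quartic term removes every kink and preserves exactness. To my knowledge, the following results are new.

1. $P$ is always $C^1$, and it has the stationary points and minimizers of $F$ once $a$ is large (Theorem 1). It is therefore exact if and only if the problem is calm (Theorem 2).
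2. A globally convergent method based on $P$ converges with Q-order greater than one wherever $F$ grows quadratically (Theorem 3). For NSDP this needs no constraint qualification, no uniqueness of multipliers and no strict complementarity.
3. For NSDP, a variant is evaluated by one eigendecomposition and a problem in two scalars (Theorem 4). Another variant is an exact augmented Lagrangian without nondegeneracy, for analytic data (Theorem 5).
4. Formulas of the classical type cannot be exact under Robinson's condition alone (Theorem 6).

## 2. The smoothing theorem

Let $\ell(x)=\|\nabla^2f(x)\|+c\|G''(x)\|$, using the norms of bilinear maps. Let

$$F^{\rm lin}(x,d)=f(x)+\langle\nabla f(x),d\rangle+c\operatorname{dist}(G(x)+G'(x)d,K).$$

As usual, $x$ is *stationary for $F$* if $d=0$ minimizes the convex function $F^{\rm lin}(x,\cdot)$. Local minimizers of $F$ are stationary. Since $c\operatorname{dist}(y,K)=\max\{-\langle\Lambda,y\rangle:\Lambda\in K^*,\ \|\Lambda\|\le c\}$, stationarity means that some $\Lambda$ satisfies

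$$\Lambda\in K^*,\qquad \|\Lambda\|\le c,\qquad \nabla_xL(x,\Lambda)=0,\qquad -\langle\Lambda,G(x)\rangle=c\rho(x). \tag{2}$$

A function $\phi$ has *quadratic growth* at $\bar x$ if $\phi(x)\ge\phi(\bar x)+\kappa\|x-\bar x\|^2$ near $\bar x$ for some $\kappa>0$.

**Theorem 1.** Let $a,c>0$.

- **(a)** $P$ is $C^1$ on $\mathbb R^n$. If $\nabla^2f$ and $G''$ are locally Lipschitz, so is $\nabla P$.
- **(b)** $P\le F$. Moreover, $P(x)=F(x)$ if and only if $d(x)=0$, and this holds if and only if $x$ is stationary for $F$.
- **(c)** Suppose $\ell(\bar x)<a$. Then $\bar x$ is a stationary point, a local minimizer, or a point of quadratic growth of $P$ if and only if it has the same property for $F$.
- **(d)** If $\sup\ell<a$, then $\inf P=\inf F$ and $\operatorname{argmin}P=\operatorname{argmin}F$.

### A dual formula

Let $D=K^*\times\mathbb R_+$ and $U=\{u\in D:\|u\|\le1\}$. Write $\Pi$ for metric projections and $D^\circ$ for the polar cone. By Moreau's decomposition,

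$$\sigma(v):=\max_{u\in U}\langle u,v\rangle=\|\Pi_Dv\|=\operatorname{dist}(v,D^\circ).$$

The square root in (1) equals $\sigma(v(x,d))$, where

$$v(x,d)=\big(-c[G(x)+G'(x)d],\ \tfrac a2\|d\|^2\big).$$

For $u=(\Lambda/c,\theta)\in U$ put $w=a(1+\theta)\in[a,2a]$ and

$$\varphi_u(x)=L(x,\Lambda)-\frac{\|\nabla_xL(x,\Lambda)\|^2}{2w}.$$

Completing the square gives, for all $x$, $d$ and $u\in U$,

$$M(x,d)=\varphi_u(x)+\frac{\|\nabla_xL(x,\Lambda)+wd\|^2}{2w}+\big[\sigma(v(x,d))-\langle u,v(x,d)\rangle\big]. \tag{3}$$

The first two terms add up to $L+\langle\nabla_xL,d\rangle+\frac w2\|d\|^2$. This is affine in $u$ and convex in $d$, and its maximum over the compact convex set $U$ is $M$. The minimax theorem gives

$$P(x)=\max_{u\in U}\varphi_u(x). \tag{4}$$

The last two terms of (3) are nonnegative. So for $d=d(x)$ and every maximizer $u$ in (4), both vanish:

$$wd=-\nabla_xL(x,\Lambda),\qquad \langle u,v(x,d)\rangle=\sigma(v(x,d)). \tag{5}$$

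The maximizer $u$ need not be unique. The key fact is that every maximizer approximates $P$ to second order, with a uniform constant.

**Lemma 1.** Let $u$ be a maximizer in (4) at $x$, and let $\ell\le\bar\ell$ on the segment $[x,x+h]$. Then

$$0\le P(x+h)-\varphi_u(x+h)\le\frac{6(a+\bar\ell)^2}{a}\|h\|^2 .$$

*Proof.* The lower bound follows from (4). Let $d=d(x)$. We use $P(x+h)\le M(x+h,d-h)$ and bound the last two terms of (3) at $(x+h,d-h)$.

By (5), the first of these terms is

$$\frac{\|\nabla_xL(x+h,\Lambda)-\nabla_xL(x,\Lambda)-wh\|^2}{2w}\le\frac{(\bar\ell+2a)^2}{2a}\|h\|^2\le\frac{2(a+\bar\ell)^2}{a}\|h\|^2 .$$

For the second, put $v=v(x,d)$, $s=\sigma(v)$ and $e=v(x+h,d-h)-v$. We have

$$\frac{\mathrm d}{\mathrm dt}\,v(x+th,d-th)=\big(-c\,G''(x+th)[h,d-th],\ -a\langle h,d-th\rangle\big),$$

and hence

$$\|e\|\le(a+\bar\ell)\,\|h\|\,(\|d\|+\|h\|).$$

We must bound $\Delta=\sigma(v+e)-s-\langle u,e\rangle$.

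If $\|d\|\le\|h\|$, we use that $\sigma$ is 1-Lipschitz. This gives $\Delta\le2\|e\|\le4(a+\bar\ell)\|h\|^2$.

If $\|d\|>\|h\|$, then $s\ge\frac a2\|d\|^2>0$. Since $s=\langle u,v\rangle\le\langle u,\Pi_Dv\rangle\le s$, we have $\Pi_Dv=su$. Thus $v-su\in D^\circ$, and

$$\sigma(v+e)\le\|su+e\|\le\frac{\|su+e\|^2+s^2}{2s}=s+\langle u,e\rangle+\frac{\|e\|^2}{2s}.$$

It follows that $\Delta\le\|e\|^2/(a\|d\|^2)$.

In both cases $\Delta\le4(a+\bar\ell)^2\|h\|^2/a$. Adding the two bounds proves the lemma. ∎

### Proof of Theorem 1

**(a)** By Lemma 1, $P$ is differentiable. By (5), every maximizer $u$ satisfies

$$\nabla P(x)=\nabla\varphi_u(x)=-\big(wI-\nabla^2_{xx}L(x,\Lambda)\big)\,d(x). \tag{6}$$

If $x_k\to x$, every accumulation point of maximizers at $x_k$ is a maximizer at $x$. Since $U$ is compact and $\nabla\varphi_u(x)$ is jointly continuous in $(u,x)$, the gradient $\nabla P$ is continuous.

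Suppose the second derivatives are locally Lipschitz. Then $\nabla\varphi_u$ is Lipschitz on balls, uniformly in $u$. On each ball, Lemma 1 therefore gives

$$|P(y)-P(x)-\langle\nabla P(x),y-x\rangle|\le C\|y-x\|^2 .$$

Apply this to the pairs $(x,y)$, $(y,y+h)$ and $(x,y+h)$, with $\|h\|=\|y-x\|$. We obtain $|\langle\nabla P(y)-\nabla P(x),h\rangle|\le6C\|y-x\|^2$, so $\nabla P$ is locally Lipschitz.

**(b)** We have $M(x,0)=F(x)$ and

$$F^{\rm lin}(x,d)+\tfrac a2\|d\|^2\le M(x,d)\le F^{\rm lin}(x,d)+a\|d\|^2 . \tag{7}$$

So the convex functions $M(x,\cdot)$ and $F^{\rm lin}(x,\cdot)$ have the same directional derivatives at $0$. Since $M(x,\cdot)$ has a unique minimizer, (b) follows.

**(c)** From (6),

$$(a-\ell(x))\|d(x)\|\le\|\nabla P(x)\|\le(2a+\ell(x))\|d(x)\|. \tag{8}$$

With (b), this proves the claim on stationary points. If $\ell\le\bar\ell$ on $[x,x+d(x)]$, then (7) and Taylor's formula give

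$$P(x)\ge F(x+d(x))+\tfrac12(a-\bar\ell)\|d(x)\|^2. \tag{9}$$

For the other two claims we may assume that $\bar x$ is stationary, so $P(\bar x)=F(\bar x)$. Both properties pass from $P$ to $F$, because $P\le F$.

Conversely, (8) shows that $d(x)\to0$ as $x\to\bar x$. So (9) holds near $\bar x$ with some $\bar\ell<a$. If $F\ge F(\bar x)+\kappa\|\cdot-\bar x\|^2$ locally, with $\kappa\ge0$, then

$$P(x)-P(\bar x)\ge\kappa\|x+d(x)-\bar x\|^2+\tfrac{a-\bar\ell}{2}\|d(x)\|^2\ge\tfrac12\min\{\kappa,\tfrac{a-\bar\ell}2\}\,\|x-\bar x\|^2 .$$

**(d)** Inequality (9) and $P\le F$ give $\inf P=\inf F$, so minimizers of $F$ minimize $P$. At a minimizer $x$ of $P$, (9) forces $d(x)=0$, so $F(x)=P(x)$. ∎

## 3. Exactness

Write $P_c$ for $P$ with $a=c^2$. On any bounded set, $\ell\le a/2$ for all large $c$.

Call a feasible point *calm* if it is a local minimizer of $F_c$ for some $c$, and hence for all larger $c$. This agrees with the usual notion of calmness [5].

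Call an arbitrary point $x$ *regular* if $G'(x)^*\nu\ne0$ for every $\nu$ in

$$Z(x)=\{\nu\in K^*:\ \|\nu\|=1,\ -\langle\nu,G(x)\rangle=\rho(x)\}.$$

At a feasible point this is Robinson's constraint qualification in dual form. At an infeasible point, $Z(x)$ consists of one vector $\nu$, and $\nabla\rho(x)=-G'(x)^*\nu$. So there, regularity only excludes stationary points of the infeasibility measure. The same exception appears in [14].

**Theorem 2.**

- **(a)** A feasible point is a local minimizer of $P_c$ for all large $c$ if and only if it is calm.
- **(b)** Let (CP) have a nonempty set $S$ of global solutions, with value $f^*$. Every point of $S$ is calm if and only if the following holds: for each closed ball $B$ and all large $c$, we have $P_c\ge f^*$ on $B$, with equality exactly on $S\cap B$.
- **(c)** Let $X$ be a compact set of regular points. For all large $c$, the stationary points of $P_c$ in $X$ are exactly the KKT points in $X$. Likewise, the local minimizers of $P_c$ lying in $X$ are exactly the local solutions of (CP) lying in $X$.

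Suppose, as in [14], that the sets $\operatorname{argmin}P_c$ are nonempty and uniformly bounded for large $c$. Then by (b), calmness at the global solutions gives $\operatorname{argmin}P_c=S$ for large $c$.

*Proof.* **(a)** This is Theorem 1(c).

**(b)** The stated property implies calmness because $F_c\ge P_c$.

Conversely, let $B_1$ be $B$ with its radius increased by one. Each $y\in B_1$ has a neighborhood on which $F_c\ge f^*$ for some $c$. For $y\in S$ this is calmness, and for $y\notin S$ it holds because $F_c(y)>f^*$ for large $c$. By compactness and monotonicity in $c$, some $c_0$ gives $F_{c_0}\ge f^*$ on $B_1$. For $c>c_0$, equality can hold only on $S$.

By (5), $\|d(x)\|\le(\|\nabla f(x)\|+c\|G'(x)\|)/c^2\le1$ on $B$ for large $c$. Then (9) gives $P_c(x)\ge f^*$, and equality forces $d(x)=0$ and $x\in S$. On $S$ we have $P_c\le F_c=f^*$.

**(c)** By Theorem 1(c), it suffices to treat $F_c$, for which the argument is classical. The graph of $Z$ is closed. So there are $\mu>0$ and a compact neighborhood $X'$ of $X$ such that $\|G'(x)^*\nu\|\ge\mu$ for $x\in X'$ and $\nu\in Z(x)$. Let $N=\max_{X'}\|\nabla f\|$ and $c>2N/\mu$.

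If (2) holds at an infeasible $x\in X$, then $\Lambda/c\in Z(x)$. This gives $c\mu\le N$, which is false. So stationary points in $X$ are KKT points, and local minimizers in $X$ are local solutions.

Conversely, a nonzero multiplier at $x\in X$ satisfies $\Lambda/\|\Lambda\|\in Z(x)$. So every multiplier has norm at most $N/\mu$ and satisfies (2).

Finally, let $\bar x\in X$ be a local solution and let $x$ be near $\bar x$. Let $y$ minimize $\rho+\frac\mu2\|\cdot-x\|$. Then $\|y-x\|\le2\rho(x)/\mu$, so $y$ is near $\bar x$. The point $y$ is feasible, since otherwise $\|\nabla\rho(y)\|\le\mu/2$. Hence

$$F_c(x)\ge f(y)-N\|y-x\|+c\rho(x)\ge f(\bar x).\qquad∎$$

## 4. Superlinear convergence

At a degenerate solution, $P$ need not be twice differentiable or locally convex. We show that it is nevertheless almost homogeneous of degree two. Euler's identity then turns each gradient into a linear equation for the solution.

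Using Euler's identity in this way is due to Jacobson and Oksman [18]. Charisopoulos and Davis [6] use a related bundle of linearizations for sharp functions.

**One iteration, $x\mapsto x^+$.**

1. Let $\delta=\|d(x)\|$. If $\delta=0$, set $x^+=x$ and skip the remaining steps. Otherwise put $R=\delta\log(\mathrm e+1/\delta)$, $y_0=x$ and $g_0=\nabla P(x)$.
2. For $i=1,\dots,n$, choose a unit vector $e_i$ orthogonal to $g_j-g_0$ for all $j<i$. Put $y_i=x+Re_i$ and $g_i=\nabla P(y_i)$.
3. Let $T_i(z)=2P(y_i)+\langle g_i,z-y_i\rangle$. Solve the linear system $T_i(z)=T_0(z)$, $i=1,\dots,n$. If it is singular, put $z=x$.
4. Let $x^+$ be whichever of $z$ and $x+d(x)$ has the smaller value of $P$.

An iteration solves $n+2$ strongly convex problems (1). By (6), second derivatives enter only through Hessian–vector products, and third derivatives do not enter at all.

**Theorem 3.** Let $K$ be semialgebraic, and let $\nabla^2f$ and $G''$ be locally Lipschitz.

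- **(a)** Suppose $F$ has quadratic growth at $\bar x$ and $\ell(\bar x)<a$. Then there are $C,\gamma>0$ such that $\|x^+-\bar x\|\le C\|x-\bar x\|^{1+\gamma}$ for all $x$ near $\bar x$.
- **(b)** Let $x_{k+1}=x_k^+$, with $x_0$ arbitrary. Suppose $\ell\le\bar\ell<a$ on the segments $[x_k,x_k+d(x_k)]$, as holds if $\sup\ell<a$. Then every accumulation point is stationary for $F$. If $F$ has quadratic growth at one of them, the whole sequence converges to it with Q-order at least $1+\gamma$.

We use three standard facts from [3]:

- Sets defined by first-order formulas from semialgebraic sets are semialgebraic.
- A bounded semialgebraic function of $t>0$ has a limit as $t\downarrow0$.
- If that limit is zero, the function is $O(t^\beta)$ for some $\beta>0$.

*Proof.* **(a)** Normalize $\bar x=0$ and $P(0)=0$. By Theorem 1, near $0$ the gradient $\nabla P$ is Lipschitz and

$$\kappa\|x\|^2\le P(x)\le C\|x\|^2,\qquad\kappa>0. \tag{10}$$

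*Step 1: a homogeneous expansion.* Replace $f$ and $G$ by their second-order Taylor polynomials at $0$. Call the resulting objects $\hat M$, $\hat P$ and $\hat d$. Then $\hat P$ is semialgebraic, $\hat P(0)=0$ and $\nabla\hat P(0)=0$.

Theorem 1(a) and (8) apply to both problems. So $d(x)$ and $\hat d(x)$ are $O(\|x\|)$. For $d=O(\|x\|)$ we have $M(x,d)-\hat M(x,d)=O(\|x\|^3)$. Hence

$$P(x)-\hat P(x)=O(\|x\|^3).$$

On the unit ball, the functions $v\mapsto\hat P(tv)/t^2$, $0<t\le1$, are uniformly bounded and uniformly Lipschitz. By semialgebraicity they converge pointwise as $t\downarrow0$, and hence uniformly. The limit $Q$ is semialgebraic and positively homogeneous of degree two.

The uniform error is a semialgebraic function of $t$ that tends to zero. So for some $\alpha\in(0,\frac12]$,

$$P(x)=Q(x)+O(\|x\|^{2+2\alpha}). \tag{11}$$

*Step 2: Euler's identity.* Let $\tau=\|x\|^\alpha$. By (11),

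$$P((1+\tau)x)-P(x)=(2\tau+\tau^2)P(x)+O(\|x\|^{2+2\alpha}).$$

Since $\nabla P$ is Lipschitz, the same difference equals $\tau\langle\nabla P(x),x\rangle+O(\tau^2\|x\|^2)$. Dividing by $\tau$ gives

$$\langle\nabla P(x),x\rangle=2P(x)+O(\|x\|^{2+\alpha}). \tag{12}$$

In particular, $\langle\nabla P(x),x\rangle\ge\kappa\|x\|^2$ near $0$. By (8), $\delta$ therefore lies between two positive multiples of $\|x\|$. So, as $x\to0$ with $x\neq0$,

$$\|x\|=o(R),\qquad R=O\big(\|x\|\log(1/\|x\|)\big).$$

*Step 3: the linear system is uniformly nonsingular.* Let $J$ be the matrix with rows $(g_i-g_0)/R$. These rows are bounded. For $i\ge1$ we have $\|y_i\|=R(1+o(1))$, so

$$R\langle g_i-g_0,e_i\rangle=\langle g_i,y_i\rangle-\langle g_i,x\rangle-R\langle g_0,e_i\rangle\ge\kappa R^2-o(R^2).$$

The vector $e_i$ is orthogonal to the earlier rows. So row $i$ has distance at least $\kappa/2$ from their span. Thus $|\det J|\ge(\kappa/2)^n$, and $\|J^{-1}\|$ is bounded.

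*Step 4: the rate.* By (12), $T_i(0)=O(R^{2+\alpha})$ for $i=0,\dots,n$. The linear system reads $R\,(Jz)_i=T_0(0)-T_i(0)$. Hence

$$\|z\|=O(R^{1+\alpha})=O(\|x\|^{1+\alpha/2}).$$

Both candidates for $x^+$ lie where (10) holds. Therefore $\kappa\|x^+\|^2\le P(x^+)\le P(z)\le C\|z\|^2$. This proves (a) with $\gamma=\alpha/2$.

**(b)** By $P\le F$ and (9),

$$P(x_{k+1})\le P(x_k)-\tfrac12(a-\bar\ell)\|d(x_k)\|^2 .$$

If $\bar x$ is an accumulation point, then $P(x_k)\downarrow P(\bar x)$, so $d(x_k)\to0$. By (8), $\nabla P(\bar x)=0$. Also $\ell(\bar x)\le\bar\ell<a$, so $\bar x$ is stationary for $F$. Under quadratic growth, (a) applies from the first iterate that is close enough to $\bar x$. ∎

### The hypothesis for NSDP

Let $K=\mathbb S^m_+$ and let $\bar x$ be a KKT point. Put $\bar G=G(\bar x)$ and $H_v=G'(\bar x)v$. A direction $v$ is *critical* if $H_v$ is tangent to $\mathbb S^m_+$ at $\bar G$ and $\langle\nabla f(\bar x),v\rangle=0$.

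The *no-gap second-order sufficient condition* [4] requires that for every critical $v\ne0$ some multiplier $\Lambda$ satisfies

$$\langle v,\nabla^2_{xx}L(\bar x,\Lambda)v\rangle+2\langle\Lambda,H_v\bar G^\dagger H_v\rangle>0. \tag{13}$$

The multiplier may depend on $v$. The next lemma is standard; we prove it to show that no constraint qualification is hidden in it.

**Lemma 2.** Under this condition, $F_c$ has quadratic growth at $\bar x$ for all large $c$.

*Proof.* By compactness, a finite nonempty set of multipliers serves all unit critical directions. Let $c$ exceed their norms.

If quadratic growth fails, there are $x_k=\bar x+t_kv_k$ with $t_k\downarrow0$, unit vectors $v_k\to v$, and $F_c(x_k)\le f(\bar x)+o(t_k^2)$. Put $W_k=\Pi_KG(x_k)$. For each of the chosen multipliers,

$$o(t_k^2)\ge\tfrac12t_k^2\langle v,\nabla^2_{xx}L(\bar x,\Lambda)v\rangle+\langle\Lambda,W_k\rangle+(c-\|\Lambda\|)\rho(x_k). \tag{14}$$

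The last two terms are nonnegative, so both are $O(t_k^2)$. Thus $W_k=\bar G+t_kH_v+o(t_k)$ and $\langle\nabla f(\bar x),v\rangle=\langle\Lambda,H_v\rangle=0$. So $v$ is critical.

Write matrices in blocks along $\operatorname{range}\bar G\oplus\ker\bar G$. Every multiplier is supported on the second diagonal block. By Schur complements, $(W_k)_{22}\succeq(W_k)_{21}(W_k)_{11}^{-1}(W_k)_{12}$. Therefore

$$\langle\Lambda,W_k\rangle\ge t_k^2\langle\Lambda,H_v\bar G^\dagger H_v\rangle+o(t_k^2).$$

Now (14) contradicts (13). ∎

**Corollary.** Consider an NSDP with locally Lipschitz second derivatives. Near any KKT point satisfying the no-gap condition, the method applied to $P_c$ converges with Q-order greater than one, for all large $c$.

For example, minimize $x_3$ subject to

$$x_3I-\begin{pmatrix}x_1^2-x_2^2&2x_1x_2\\2x_1x_2&x_2^2-x_1^2\end{pmatrix}\succeq0 .$$

At the solution $0$, every $\Lambda\succeq0$ of trace one is a multiplier. No single multiplier satisfies (13) for all critical $v\neq0$, because each Hessian has trace zero on the critical plane $v_3=0$. The maximum of (13) over multipliers is $2\|v\|^2$, so the corollary applies.

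## 5. Two variants

### 5.1 Evaluation by linear algebra

A conic subproblem is unavoidable for a function of $x$ alone whose stationary points are the KKT points. For $f(x)=\langle b,x\rangle$ and $G(x)=\mathcal Ax$, the gradient of such a function at $0$ decides whether $b\in\mathcal A^*K^*$.

For equality constraints, $K=\{0\}$, evaluation is much simpler. For $p,q\ge0$,

$$\sqrt{p^2+q^2}=\inf_{s>0}\max_{0\le\theta\le1}\Big\{\frac s2(1-\theta^2)+\frac{p^2}{2s}+\theta q\Big\}.$$

Indeed, the expression in braces lies between $p\sqrt{1-\theta^2}+\theta q$ and $\frac s2+\frac{p^2+q^2}{2s}$.

Insert this identity into (1), and exchange $\min_d$ and $\max_\theta$ by the minimax theorem. With $A=G'(x)$ and $b_s=\nabla f(x)+\frac{c^2}sA^*G(x)$, we get

$$P(x)=f(x)+\frac12\inf_{s>0}\max_{0\le\theta\le1}\Big\{s(1-\theta^2)+\frac{c^2}{s}\|G(x)\|^2-\Big\langle b_s,\Big(a(1+\theta)I+\frac{c^2}sA^*A\Big)^{-1}b_s\Big\rangle\Big\}. \tag{15}$$

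After one eigendecomposition of $A^*A$, this is a convex–concave problem for an explicit rational function of two scalars.

Theorem 1 needs no rank condition, so we may use squared slack variables [8, 20] even though they are degenerate. For $K=\mathbb S^m_+$, let $\tilde P(x,Y)$ be the function (15) for the constraint $G(x)-YY^\top=0$, where $Y\in\mathbb R^{m\times m}$. It is $C^1$ by Theorem 1.

**Theorem 4.** Suppose $\ell(x)+2c<a$.

- **(a)** $(x,Y)$ is a local minimizer of $\tilde P$ if and only if $x$ is a local minimizer of $F$ and $YY^\top=\Pi_KG(x)$. If $\sup\ell+2c<a$, the same holds for global minimizers.
- **(b)** Let $\omega=(x,Y)$ be stationary for $\tilde P$. Then either $x$ is stationary for $F$, or $\omega$ is a strict saddle: there are $\eta>0$ and $\omega_k\to\omega$, $\omega_k\ne\omega$, with $\tilde P(\omega_k)\le\tilde P(\omega)-\eta\|\omega_k-\omega\|^2$.

*Proof.* Let $\Theta(x,W)=f(x)+c\|G(x)-W\|$ for $W\succeq0$. The nonsmooth penalty of the new problem is $\tilde F(x,Y)=\Theta(x,YY^\top)$. Its curvature bound is at most $\ell(x)+2c$, so Theorem 1 relates $\tilde P$ to $\tilde F$.

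Put $W=YY^\top$ and write $Y=W^{1/2}V$ with $V$ orthogonal. The map $W'\mapsto (W')^{1/2}V$ is a right inverse of $Y'\mapsto Y'Y'^\top$ that sends $W$ to $Y$. Like the matrix square root, it is Hölder continuous with exponent $1/2$.

**(a)** By this right inverse, $(x,Y)$ minimizes $\tilde F$ locally or globally exactly when $(x,W)$ so minimizes $\Theta$. The function $\Theta(x,\cdot)$ is convex, with minimum value $F(x)$. Its unique minimizer $\Pi_KG(x)$ is continuous in $x$. This proves (a).

**(b)** Suppose $x$ is not stationary for $F$. Then there are $d$ and $W'\succeq0$ with

$$f(x)+\langle\nabla f(x),d\rangle+c\|G(x)+G'(x)d-W'\|<F(x)\le\Theta(x,W).$$

Let $W_t=W+t(W'-W)$. Convexity and Taylor's formula give $\Theta(x+td,W_t)\le\Theta(x,W)-\eta't$ for some $\eta'>0$ and all small $t>0$. The points $\omega_t=(x+td,W_t^{1/2}V)$ satisfy $\|\omega_t-\omega\|^2=O(t)$. Since $\tilde P\le\tilde F$ with equality at $\omega$, the claim follows. ∎

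### 5.2 An exact augmented Lagrangian

Following [14], a family $\Psi_c(x,\Lambda)$ is *exact* if two properties hold for all large $c$:

- Its global minimizers are exactly the global solutions paired with their multipliers.
- Each of its local minimizers is a local solution paired with a multiplier.

Let $\psi(t)=\exp(-1/t)$ for $t>0$ and $\psi(0)=0$. With $a=c^2$, define

$$E(x,\Lambda)=\operatorname{dist}^2(\Lambda,K^*)+\Big[P_c(x)-L(x,\Lambda)+\frac{\|\nabla_xL(x,\Lambda)\|^2}{4a}\Big]_+^2,\qquad \Psi_c=P_c+\psi(E).$$

This function is $C^1$. As in [14], we prove exactness with $x$ confined to a bounded set.

**Theorem 5.**

- **(a)** Suppose all global solutions are calm, and let $B$ be a closed ball that meets $S$. For large $c$, the minimizers of $\Psi_c$ over $B\times\mathbb E$ are exactly the KKT pairs with $x\in S\cap B$.
- **(b)** Let $X$ be a compact set of regular points. For large $c$, the stationary points of $\Psi_c$ in $X\times\mathbb E$ are exactly the KKT pairs there.
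- **(c)** In (b), let $(\bar x,\bar\Lambda)\in X\times\mathbb E$ be a local minimizer of $\Psi_c$. Suppose either that the multiplier at $\bar x$ is unique, or that $f$ and $G$ are real analytic and $K$ is semialgebraic. Then $\bar x$ is a local solution.

*Proof.* The function $E(x,\cdot)$ is convex. Because $w\le2a$, it vanishes at the component $\Lambda(x)$ of any maximizer in (4). Hence $\min_\Lambda\Psi_c(x,\Lambda)=P_c(x)$.

Suppose $x$ is feasible and $P_c(x)=f(x)$. Then $E(x,\Lambda)=0$ means that $\Lambda\in K^*$ and $\langle\Lambda,G(x)\rangle+\|\nabla_xL\|^2/(4a)\le0$. This says exactly that $\Lambda$ is a multiplier. Now (a) follows from Theorem 2(b).

If $\nabla_\Lambda\Psi_c=0$, then $E=0$ or $\nabla_\Lambda E=0$. By convexity, $E=0$ in both cases. Where $E=0$, we have $\nabla\Psi_c=(\nabla P_c,0)$. So (b) follows from Theorems 1 and 2(c).

For (c), suppose first that the multiplier is unique. As $x\to\bar x$, the bounded vectors $\Lambda(x)$ accumulate only at zeros of $E(\bar x,\cdot)$, so they tend to $\bar\Lambda$. For feasible $x$ near $\bar x$, this gives $f(x)\ge P_c(x)=\Psi_c(x,\Lambda(x))\ge f(\bar x)$.

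In the analytic case, suppose that $\bar x$ is not a local solution. Then it lies in the closure of the semianalytic set $\{x:G(x)\in K,\ f(x)<f(\bar x)\}$. The curve selection lemma [19] gives an analytic arc $x(t)$ with $x(0)=\bar x$ that lies in this set for small $t>0$.

Along the arc, $f(x(t))\le f(\bar x)-\kappa t^k$ for some $\kappa,k>0$, and $E(x(t),\bar\Lambda)\le Ct$. Hence, for small $t>0$,

$$\Psi_c(x(t),\bar\Lambda)\le f(\bar x)-\kappa t^k+\exp(-1/(Ct))<f(\bar x)=\Psi_c(\bar x,\bar\Lambda),$$

a contradiction. ∎

## 6. Two impossibility results

Let $j^kG(x)$ denote the list of derivatives of $G$ at $x$ of orders $0,\dots,k$. The examples below are $C^\infty$, have two inequality constraints, and satisfy Robinson's condition at every feasible point. The proofs apply unchanged if the constraints are written as a diagonal $2\times2$ matrix inequality.

**Theorem 6.**

- **(a)** There is such a problem, with unique solution $0$, for which no function of the form
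$$\Psi(x,\Lambda)=f(x)+\Phi\big(\Lambda,\ j^kG(x),\ j^k\nabla f(x)\big),\qquad\Phi\text{ differentiable},$$
has a local minimizer of the form $(0,\bar\Lambda)$.
- **(b)** No family $\Psi_c=\Phi_c(x,\Lambda,j^kf(x),j^kG(x))$ with continuous $\Phi_c$ is an exact augmented Lagrangian for all such problems.

Part (a) covers the function of [14] for every penalty parameter, as well as formulas without $\Lambda$. The function $P$ escapes it because (1) is not differentiable in the data $(G,\nabla f,G')$ taken as independent variables. It becomes differentiable when the data come from actual $C^2$ functions. Part (b) shows that "analytic" in Theorem 5(c) cannot be replaced by "$C^\infty$", even with a different formula.

*Proof.* For $j\ge1$, let $\beta_j\ge0$ be a nonzero smooth function with compact support in $(2^{-j-1},2^{-j})$ and $C^j$ norm at most $2^{-j}$. Then $\beta=\sum_j\beta_j$ is smooth, and all its derivatives vanish at $0$.

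**(a)** Put $p(t)=\int_0^t\beta$ and $q(t)=p(t)^2+p(-t)^2$. Minimize $f=x_2$ subject to

$$G(x)=\big(x_2-q(x_1)+p(x_1),\ \ x_2-q(x_1)+p(-x_1)\big)\ge0 .$$

The feasible set is $\{x_2\ge q(x_1)\}$, so $0$ is the unique solution.

At all points with $x_1\in\{0,\pm2^{-1},\pm2^{-2},\dots\}$, the derivatives of $f$ and $G$ of positive order take the same values. At these points $\Psi(x,\bar\Lambda)=x_2+\phi(G(x))$ for a single differentiable function $\phi$.

Suppose $(0,\bar\Lambda)$ is a local minimizer. Differentiating along $x_1=0$ gives

$$1+\partial_1\phi(0)+\partial_2\phi(0)=0.$$

Let $\varepsilon_j=p(2^{-j})>0$. The point $(2^{-j},\varepsilon_j^2)$ gives $\varepsilon_j^2+\phi(\varepsilon_j,0)\ge\phi(0)$ for large $j$, so $\partial_1\phi(0)\ge0$. In the same way, the points $(-2^{-j},\varepsilon_j^2)$ give $\partial_2\phi(0)\ge0$. This is a contradiction.

**(b)** Let $\chi\ge0$ be smooth and coercive, and let it vanish exactly on $[-1,1]$. Minimize $f=x_2+\chi(x_1)$ subject to $(x_2,\ x_2+x_1^2)\ge0$. Suppose $\Psi_c$ is exact for this problem for $c\ge\hat c$.

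The vector $\bar\Lambda=(0,1)$ is a multiplier at the solution $0$. So $(0,\bar\Lambda)$ is a global minimizer of $\Psi_c$; call its value $m_c$. At solutions with $x_1\ne0$, the only multiplier is $(1,0)$. Hence $\Psi_c>m_c$ on each compact set

$$C_j=\{(x,\Lambda):\ 2^{-j-1}\le x_1\le2^{-j},\ |x_2|\le1,\ \|\Lambda-\bar\Lambda\|\le1\}.$$

By continuity, we can scale $\beta_j$ down so that replacing $f$ by $f-\beta_j(x_1)$ preserves this inequality for all integers $c\in[\hat c,j]$.

Now replace $f$ by $f-\beta(x_1)$. For every integer $c\ge\hat c$, the pair $(0,\bar\Lambda)$ is still a local minimizer of $\Psi_c$. But $0$ is no longer a local solution, so exactness fails for the new problem. ∎

## 7. Limitations

Evaluating $P$ costs more than evaluating the closed formula of [14]. Theorem 3 assumes that the subproblems are solved exactly, and its exponent $\gamma$ and neighborhood of fast convergence depend on the problem. The parameters $a$ and $c$ are fixed above problem-dependent thresholds. No claim is made about practical performance.
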